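\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{H\"older statistical stability of piecewise constant toral extensions: a short proof, with the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galatolo proved that the physical measure of a piecewise constant toral extension of Diophantine type less than $\gamma$ is H\"older stable under deterministic perturbations, in an anisotropic norm, with exponent $1/(8\gamma+1)$. We give a short, self-contained proof which needs no rate of mixing and no estimate of the distance between transfer operators. We observe that the perturbed measure is almost a product, and that its toral factor is almost invariant under a single translation. The argument gives the exponent $1/(\gamma+1)$, and examples show that this is sharp in every dimension.
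\end{abstract}

\section{Introduction}

A system is statistically stable when a small change of the map produces a small change of its relevant invariant measures, and the quantitative problem is to find the modulus of continuity. For uniformly hyperbolic systems the dependence is often differentiable (see the survey \cite{Ba}), and so it is for some rapidly mixing partially hyperbolic ones \cite{D}. Estimates are also known for skew products with contracting fibers (see e.g.\ \cite{GL}, \cite{BBL}, \cite{AB}). These results do not cover the \emph{piecewise constant toral extensions}
\begin{equation}\label{F0}
F_0(x,y)=\big(lx \bmod 1,\ y+\theta\,1_I(x)\big),\qquad (x,y)\in[0,1]\times\T^d,
\end{equation}
where $l\ge2$ is an integer and $I$ is a nonempty union of intervals $[\frac il,\frac{i+1}l)$. Here the fibers move isometrically, and correlations may decay only as a power law \cite{GSR}, at a rate tied to the linear Diophantine type $\gamma_l(\theta)$. This is the infimum of the $\gamma>0$ for which there is $c_0>0$ with
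\begin{equation}\label{dio}
\|k\cdot\theta\|_\Z\ge c_0|k|^{-\gamma}\qquad\text{for all }k\in\Z^d\setminus\{0\},
\end{equation}
where $\|\cdot\|_\Z$ is the distance to the nearest integer.

Galatolo proved that these systems are nevertheless H\"older stable, with exponent $\frac1{8\gamma+1}$ for every $\gamma>\gamma_l(\theta)$ (\cite{G}, Theorem 2, and its general form at the end of Section 6.2 there). His proof, the only one we know, has five steps: a regularity bound for invariant measures, an estimate of the distance between the transfer operators, the decay of correlations from \cite{GSR}, its conversion into convergence to equilibrium in anisotropic norms, and an abstract theorem on stability of fixed points. We keep the first step, in a condensed form, and do without the other four.

\medskip
\noindent\textbf{Main results.} The proof is arranged as follows.

\begin{description}
\item[a)] The invariant measures have uniformly bounded variation along the base (Sections \ref{spaces} and \ref{reg}).
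\item[b)] After a perturbation of size $\delta$ they are within $O(\delta\log\frac1\delta)$ of a product measure. No arithmetic is involved here (Section \ref{prod}).
\item[c)] Their part over $I$, projected to the torus, is invariant up to $O(\delta)$ under the translation by $\theta$. A Fourier series computation then finishes the proof (Section \ref{stab}).
\item[d)] The resulting exponent cannot be improved (Section \ref{ex}).
\end{description}

Items a)--c) give the following statement (see Propositions \ref{regu} and \ref{main} for the precise form). The norm $\|\cdot\|_1$ is the anisotropic norm of \cite{G}, and $m$ is the Lebesgue measure.

\begin{theorem}\label{A}
Let $F_\delta$ be a family of skew products satisfying uniformly the assumptions Sk1--Sk3 of Section \ref{spaces}, with $F_\delta$ a $\delta$-perturbation of the map \eqref{F0}. Then each $F_\delta$ has invariant probability measures of finite variation. For every $\gamma>\gamma_l(\theta)$ there is $K$ such that every such measure $f_\delta$, and every physical measure $f_\delta$ of $F_\delta$, satisfies
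\[
\|f_\delta-m\|_1\le K\delta^{\frac1{\gamma+1}}.
\]
\end{theorem}

All the perturbations of \cite{G} are allowed (Remark \ref{compare}), so this contains the theorem proved there. Item d) is the converse.

\begin{theorem}\label{B}
For every $0<\gamma<\gamma_l(\theta)$ there are $\delta_j\to0$ and $2\delta_j$-perturbations of \eqref{F0}, satisfying Sk1--Sk3 uniformly, such that every invariant probability measure $\mu_j$ of the $j$-th map with absolutely continuous projection on $[0,1]$ satisfies
\[
\|\mu_j-m\|_1\ge\tfrac1{4\pi}\,\delta_j^{\frac1{\gamma+1}}.
\]
\end{theorem}

Several ingredients are borrowed. The spaces and the regularization argument of Section \ref{reg} come from \cite{G}, which builds on \cite{GL} and \cite{K}. Stability with exponents up to $\frac1{\gamma+1}$ was proved for circle rotations by Galatolo and Sorrentino \cite{GS}, and for linear flows on tori by Tu, Zhang and Zhu \cite{TZZ}; Lemma \ref{rot} is a variant of these results. Our proof of it combines a smoothing step, as in the Berry--Esseen inequalities for the Wasserstein distance \cite{Bo}, with R\"ussmann's way of summing small divisors \cite{R}. Theorem \ref{B} adapts the examples of \cite{G} and \cite{GS}. What we add is the reduction of the skew product to one translation, in Lemma \ref{flat} and equation \eqref{key}. This reduction uses the form of \eqref{F0}, and does not replace the abstract theorem of \cite{G} for other systems.

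\section{Measures as paths, and the class of maps}\label{spaces}

Let $M$ be a compact metric space; from Section \ref{prod} on it is the flat torus $\T^d$. For a signed measure $\nu$ on $M$ put
\[
\|\nu\|=\sup\Big\{\int g\,d\nu:\ |g|\le1,\ \mathrm{Lip}(g)\le1\Big\},
\]
and let $d_\infty$ be the uniform distance between self-maps of $M$. From the definition, $\|\nu\|=\nu(M)$ if $\nu\ge0$, and
\begin{equation}\label{W}
\begin{aligned}
\|f_*\nu\|&\le\alpha\|\nu\| &&\text{if $f$ is $\alpha$-Lipschitz and }\alpha\ge1,\\
\|f_*\nu-f'_*\nu\|&\le d_\infty(f,f')\,\|\nu\| &&\text{if }\nu\ge0.
\end{aligned}
\end{equation}

A measure on $[0,1]\times M$ with absolutely continuous projection on $[0,1]$ disintegrates as $\int\delta_x\otimes u(x)\,dx$. We identify it with the \emph{path} $x\mapsto u(x)$ of measures on $M$. Constant paths are thus product measures. Fix $p\in(0,1]$ and $A>0$, and set
\begin{gather*}
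\|u\|_1=\int_0^1\|u(x)\|\,dx,\qquad \|u\|_\infty=\esssup_x\|u(x)\|,\\
\osc(u,x,r)=\esssup_{s,t\in B(x,r)}\|u(s)-u(t)\|,\qquad
\var_p(u)=\sup_{0<r\le A}r^{-p}\int_0^1\osc(u,x,r)\,dx.
\end{gather*}
We use the same notation for real functions. We call $u$ \emph{regular} if $\var_p(u)<\infty$; this is the space $p$-$BV$ of \cite{G}. A regular path is bounded, since finitely many balls on which its oscillation is finite cover $[0,1]$.

Let $\Pi_Nu$ be the step path obtained by averaging $u$ on each interval $[\frac jN,\frac{j+1}N)$. Such an interval lies in $B(x,\frac1N)$ for each of its points $x$, so
\begin{equation}\label{step}
\|u-\Pi_Nu\|_1\le\var_p(u)\,N^{-p}\qquad(N\ge1/A).
\end{equation}

We consider Borel maps $F(x,y)=(Tx,G_x(y))$ of $[0,1]\times M$ with the following properties.

\begin{description}
\item[Sk1] $T$ has at most $q$ branches, each a $C^1$ diffeomorphism onto $[0,1]$. Their inverses $h_i$ and the functions $J_i=|h_i'|$ satisfy $J_i\le\lambda<1$ and $|J_i(s)-J_i(t)|\le C_h|s-t|^p$. Moreover, the transfer operator $L_T$ satisfies $\limsup_n\|L_T^n\rho\|_\infty\le B$ for every regular probability density $\rho$.
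\item[Sk2] Every $G_x$ is $\alpha$-Lipschitz, with $\alpha\lambda^p<1$. We may and do take $\alpha\ge1$.
\item[Sk3] $\int_0^1\sup_{s,t\in B(x,r)}d_\infty(G_s,G_t)\,dx\le Hr^p$ for $0<r\le A$.
\end{description}

A family satisfies them \emph{uniformly} if the constants are common to all its members.

\begin{remark}
These are the assumptions of \cite{G}, where the stability theorem is proved for $p=1$. There the family is required to satisfy a Lasota--Yorke inequality $\|L_T^n\rho\|_{BV}\le A_T\lambda^n\|\rho\|_{BV}+B_T\|\rho\|_1$ with a common $B_T$. The $BV$ norm controls the supremum norm, so this implies the last condition in Sk1.
\end{remark}

By a change of variables, the transfer operator $L=F_*$ acts on paths by
\begin{equation}\label{PF}
Lu(x)=\sum_iJ_i(x)\,v(h_ix),\qquad\text{where }v(z)=(G_z)_*u(z).
\end{equation}
In particular $\|Lu\|_1\le\|v\|_1\le\alpha\|u\|_1$.

\section{Regularity of the invariant measures}\label{reg}

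\begin{proposition}\label{regu}
Let $F$ satisfy Sk1--Sk3, and put $V=B(H+2qC_h)/(1-\alpha\lambda^p)$.
\begin{enumerate}
\item Every regular invariant probability measure $u$ has $\|u\|_\infty\le B$ and $\var_p(u)\le V$.
\item For every regular probability measure $u$, a subsequence of the averages $a_j=\frac1j\sum_{n<j}L^nu$ converges in $\|\cdot\|_1$ to a regular invariant probability measure.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be a regular probability measure and $r\le A$. In \eqref{PF}, replacing $J_i(s)$ by $J_i(x)$ for $s\in B(x,r)$ changes $Lu(s)$ by at most $qC_hr^p\|u\|_\infty$. Since $h_iB(x,r)\subset B(h_ix,\lambda r)$,
\[
\osc(Lu,x,r)\le\sum_iJ_i(x)\osc(v,h_ix,\lambda r)+2qC_hr^p\|u\|_\infty .
\]
The sum has integral $\int_0^1\osc(v,z,\lambda r)\,dz$. By \eqref{W},
\[
\|v(s)-v(t)\|\le\alpha\|u(s)-u(t)\|+\|u\|_\infty\,d_\infty(G_s,G_t).
\]
Together with Sk3, this gives
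\begin{equation}\label{LY}
\var_p(Lu)\le\alpha\lambda^p\var_p(u)+(H+2qC_h)\|u\|_\infty .
\end{equation}
The density $\rho(x)=\|u(x)\|$ is regular and $\|L^nu(x)\|=L_T^n\rho(x)$, so $\limsup\|L^nu\|_\infty\le B$ by Sk1. By \eqref{LY}, all the $L^nu$ are regular and $\limsup\var_p(L^nu)\le V$. This proves item 1.

It also shows that $\|a_j\|_\infty$ and $\var_p(a_j)$ are bounded. So the $a_j$ take values in a set $\mathcal K$ of positive measures of bounded mass, which we may take convex and compact for $\|\cdot\|$. By \eqref{step} they form a totally bounded subset of $L^1([0,1],\mathcal K)$, and a subsequence converges in $\|\cdot\|_1$ and almost everywhere. The limit is regular by Fatou's lemma, and invariant because $\|La_j-a_j\|_1\le2/j$.
\end{proof}

\section{Perturbed invariant measures are almost products}\label{prod}

From now on $F_0(x,y)=(T_0x,G^0_x(y))$ is the map \eqref{F0}. We write $|E|$ for the Lebesgue measure of $E\subset[0,1]$. The letter $C$ denotes constants depending only on $F_0$, on $c_0$ and $\gamma$ in \eqref{dio}, and on the constants in Sk1--Sk3.

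\begin{definition}
The map $F=(T,G)$ is a \emph{$\delta$-perturbation} of $F_0$ if:
\begin{description}
\item[P1] there is an increasing diffeomorphism $\sigma$ of $[0,1]$ with $\int_0^1|\sigma'-1|\le\delta$ such that $T=T_0\circ\sigma$ outside a set of measure at most $\delta$;
\item[P2] $\int_0^1d_\infty(G_x,G^0_x)\,dx\le\delta$.
\end{description}
\end{definition}

Changing variables, we see that $\int|(\sigma^{-1})'-1|=\int|\sigma'-1|$. Also, P1 implies $|\sigma x-x|\le\delta$ for all $x$.

\begin{remark}\label{compare}
The perturbations of size $\delta<\frac12$ in \cite{G} are $C\delta$-perturbations in this sense. For the fibers, \cite{G} asks that $d_\infty(G_x,G_x^0)\le\delta$ outside a set of measure $\delta$, which gives P2. For the base, Theorem 2 of \cite{G} asks that $T=T_0\circ\sigma$ with $|1/\sigma'-1|\le\delta$, which gives P1. The general form of that theorem asks for a Skorokhod distance at most $\delta$. This provides a diffeomorphism $\tau$ and a set $E$ with $|E|\ge1-2\delta$ on which $T\circ\tau=T_0$ and $|1/\tau'-1|\le2\delta$. Then $\tau'\ge1-2\delta$ on $E$, so $|\tau E|\ge1-4\delta$ and $\int|\tau'-1|=2\int(1-\tau')^+\le8\delta$. Hence $\sigma=\tau^{-1}$ satisfies P1 with $8\delta$ in place of $\delta$.
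\end{remark}

\begin{lemma}\label{flat}
Let $F$ be a $\delta$-perturbation of $F_0$ satisfying Sk1--Sk3, with $0<\delta\le\min(\frac12,A^p)$. For every regular invariant probability measure $u$ of $F$ there is a constant path $c$ such that
\[
\|u-c\|_1\le C\delta\log\tfrac1\delta .
\]
\end{lemma}

\begin{proof}
Let $\tilde L$ be the transfer operator of $\tilde F(x,y)=F_0(\sigma x,y)$. With $\tilde h_i(x)=\sigma^{-1}(\frac{x+i}l)$, consider
\[
\tilde Lw=\sum_{i=0}^{l-1}\tilde h_i'\;R_i(w\circ\tilde h_i)
\qquad\text{and}\qquad
Qw=\frac1l\sum_{i=0}^{l-1}R_i(w\circ\tilde h_i).
\]
Here $R_i$ is the push-forward by the translation by $\theta1_I(i/l)$, which is an isometry for $\|\cdot\|$. So $\tilde L$ does not increase $\|\cdot\|_1$, and $Q$ does not increase $\|\cdot\|_\infty$. We make three observations.

\smallskip
\emph{The measure $u$ is almost fixed by $\tilde L$.} Let $Z$ be the set where $T\ne T_0\circ\sigma$ or $1_I\ne1_I\circ\sigma$. Then $|Z|\le(2l+1)\delta$. Both $L(1_Zu)$ and $\tilde L(1_Zu)$ are positive with mass at most $B|Z|$. Over the complement of $Z$ we have $\tilde F=(T,G^0)$, so \eqref{PF}, \eqref{W} and P2 give $\|(\tilde L-L)(1_{Z^c}u)\|_1\le B\delta$. Since $Lu=u$, we get $\|\tilde Lu-u\|_1\le C\delta$, and therefore
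\begin{equation}\label{e1}
\|\tilde L^nu-u\|_1\le Cn\delta .
\end{equation}

\emph{The operator $\tilde L$ is close to $Q$.} We have $\sum_i\int|\tilde h_i'-\frac1l|=\int|(\sigma^{-1})'-1|\le\delta$, so $\|(\tilde L-Q)w\|_1\le\delta\|w\|_\infty$. Writing $\tilde L^n-Q^n=\sum_{j<n}\tilde L^j(\tilde L-Q)Q^{n-1-j}$, we get
\begin{equation}\label{e2}
\|\tilde L^nw-Q^nw\|_1\le n\delta\|w\|_\infty .
\end{equation}

\emph{The operator $Q$ flattens step paths.} Take $w=\Pi_Nu$, so that $\|w\|_\infty\le B$. The path $Q^nw$ is the average of $l^n$ terms. Each term is a fixed translate of $w\circ\tilde h_{i_1}\circ\dots\circ\tilde h_{i_n}$, and the ranges of these compositions are intervals with disjoint interiors. Fewer than $N$ of these interiors contain a jump of $w$, and all the other terms are constant paths. If $c$ is the contribution of the constant terms, then
\begin{equation}\label{e3}
\|Q^nw-c\|_1\le BNl^{-n}.
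\end{equation}

Now pass from $u$ to $c$ through $\tilde L^nu$, $\tilde L^nw$ and $Q^nw$. By \eqref{e1}, \eqref{step}, \eqref{e2} and \eqref{e3},
\[
\|u-c\|_1\le Cn\delta+VN^{-p}+Bn\delta+BNl^{-n}.
\]
It remains to choose $N=\lceil\delta^{-1/p}\rceil$ and $n=\lceil\log_l(N/\delta)\rceil$.
\end{proof}

\section{H\"older stability of toral extensions}\label{stab}

\subsection{Measures almost invariant under a translation}

Let $R$ be the push-forward by $y\mapsto y+\theta$. We write $m$ for the Lebesgue measure on $\T^d$. As a constant path, it is also the Lebesgue measure on $[0,1]\times\T^d$.

\begin{lemma}\label{rot}
Assume \eqref{dio}. If $\nu$ is a positive measure on $\T^d$ of mass at most $1$, and $\|R\nu-\nu\|\le\eta$ with $\eta>0$, then
\[
\|\nu-\nu(\T^d)\,m\|\le C\eta^{\frac1{\gamma+1}}.
\]
\end{lemma}

\begin{proof}
Let $e_k(y)=e^{2\pi ik\cdot y}$. We have $\int e_k\,d(R\nu-\nu)=(e_k(\theta)-1)\int e_k\,d\nu$ and $|e_k(\theta)-1|\ge4\|k\cdot\theta\|_\Z$. As $e_k$ is $2\pi|k|$-Lipschitz, it follows that
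\[
\Big|\int e_k\,d\nu\Big|\le\frac{C\eta\,|k|}{\|k\cdot\theta\|_\Z}\qquad(k\ne0).
\]
Fix a Schwartz function $\chi$ on $\R^d$ of integral $1$ whose Fourier transform is supported in the unit ball. Given a $1$-Lipschitz function $g$ and a real $N>0$, put $g_N(y)=\int g(y-z/N)\chi(z)\,dz$. Then $|g-g_N|\le C/N$, and $g_N=\sum_{|k|\le N}\hat\chi(k/N)\hat g(k)e_k$. Hence
\[
\Big|\int g\,d\big(\nu-\nu(\T^d)m\big)\Big|\le\frac CN+C\eta\sum_{0<|k|\le N}\frac{|k|\,|\hat g(k)|}{\|k\cdot\theta\|_\Z}.
\]
By Parseval's identity for $\nabla g$, we have $\sum|k|^2|\hat g(k)|^2\le1$. By \eqref{dio}, the points $k\cdot\theta\bmod1$ with $|k|\le N$, which include $0$, are at mutual distance at least $s=c_0(2N)^{-\gamma}$. So
\[
\sum_{0<|k|\le N}\|k\cdot\theta\|_\Z^{-2}\le2\sum_{j\ge1}(js)^{-2}\le CN^{2\gamma}.
\]
The Cauchy--Schwarz inequality now gives the bound $C/N+C\eta N^\gamma$. Take $N=\eta^{-1/(\gamma+1)}$.
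\end{proof}

\subsection{The stability estimate}

Recall that an invariant probability measure is \emph{physical} if its basin, the set of points whose empirical measures converge weakly to it, has positive Lebesgue measure.

\begin{proposition}\label{main}
Assume \eqref{dio}, and let $F$ be a $\delta$-perturbation of $F_0$ satisfying Sk1--Sk3, with $\delta>0$. Every invariant probability measure $u$ of $F$ which is regular or physical satisfies
\[
\|u-m\|_1\le C\delta^{\frac1{\gamma+1}}.
\]
\end{proposition}

\begin{proof}
Since $\|u-m\|_1\le2$, we may assume that $\delta$ is small. Let $u$ be regular, and put $\nu=\int_Iu(x)\,dx$. The measures $u$ and $F_*u$ have the same projection on the torus, that is, $\int_0^1(G_x)_*u(x)\,dx=\int_0^1u(x)\,dx$. As $G^0_x$ is the translation by $\theta$ for $x\in I$ and the identity otherwise,
\begin{equation}\label{key}
R\nu-\nu=\int_0^1\big[(G^0_x)_*u(x)-(G_x)_*u(x)\big]\,dx .
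\end{equation}
By \eqref{W} and P2, the right side has norm at most $B\delta$. Lemma \ref{rot} then gives $\|\nu-\nu(\T^d)m\|\le C\delta^{1/(\gamma+1)}$.

Let $c$ be given by Lemma \ref{flat}, and put $\varepsilon=\|u-c\|_1\le C\delta\log\frac1\delta$. Integrating $u-c$ over $I$ and over $[0,1]$, we get $\big\|\nu-|I|c\big\|\le\varepsilon$ and $|c(\T^d)-1|\le\varepsilon$. Hence $\big|\nu(\T^d)-|I|\big|\le2\varepsilon$, and
\[
\|u-m\|_1\le\varepsilon+\|c-m\|\le\varepsilon+\frac{3\varepsilon+\|\nu-\nu(\T^d)m\|}{|I|}\le C\delta^{\frac1{\gamma+1}}.
\]

Finally, let $u$ be physical, and let $\kappa$ be the normalized Lebesgue measure on its basin. The averages of $L^n\kappa$ converge weakly to $u$. Given $\eta>0$, choose a probability measure $\kappa'$ with Lipschitz density within $\eta$ of $\kappa$ in total variation. By Proposition \ref{regu}, a subsequence of the averages of $L^n\kappa'$ converges to a regular invariant probability measure. This limit is within $\eta$ of $u$ in total variation, a norm which dominates $\|\cdot\|_1$. Letting $\eta\to0$, we see that $u$ has absolutely continuous projection and satisfies the same bound.
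\end{proof}

\medskip
Theorem \ref{A} follows from Propositions \ref{regu} and \ref{main}, because \eqref{dio} holds for every $\gamma>\gamma_l(\theta)$.

\subsection{Examples showing that the statement is sharp}\label{ex}

Nothing in this subsection is needed for Theorem \ref{A}.

\medskip
\begin{proof}[Proof of Theorem \ref{B}]
Since $\gamma<\gamma_l(\theta)$, there are arbitrarily large $k\in\Z^d$ with $\|k\cdot\theta\|_\Z\le|k|^{-\gamma}$. For such a $k$ put $\delta=|k|^{-\gamma-1}$, and choose $\theta'$ with $|\theta'-\theta|\le\delta$ and $k\cdot\theta'\in\Z$. Let $T=T_0$ and
\[
G_x(y)=y+\theta'1_I(x)-\delta\,\frac k{|k|}\sin(2\pi k\cdot y).
\]
This is a $2\delta$-perturbation of $F_0$. For large $k$ these maps satisfy Sk1--Sk3 uniformly, with $p=1$, $\lambda=\frac1l$ and $\alpha=\frac32$.

The variable $t=k\cdot y\bmod1$ evolves by $t\mapsto t-|k|^{-\gamma}\sin2\pi t$. For large $k$ this is a circle homeomorphism all of whose orbits converge to $0$ or $\frac12$. So the $1$-Lipschitz function $\cos(4\pi k\cdot y)/(4\pi|k|)$ has integral $\frac1{4\pi|k|}=\frac1{4\pi}\delta^{1/(\gamma+1)}$ for every invariant probability measure. Its integral for $m$ is $0$.
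\end{proof}

\begin{remark}
The general statement in \cite{G} speaks of invariant measures with absolutely continuous projection. These must be understood as the regular ones, which are the measures constructed there and the ones to which its proof applies. Without regularity the conclusion is false.

Indeed, take $d=1$, $l=2$, $I=[0,\frac12)$ and $\theta$ irrational, and view $\T^1$ as the projective line. Keep $T_0$ and the rotation over $I$, and let $\mathrm{diag}(e^\delta,e^{-\delta})$ act over the complement of $I$. For small $\delta$ these are $C\delta$-perturbations satisfying Sk1--Sk3 uniformly. The two matrices generate a noncompact subgroup of $SL_2(\R)$ with no finite invariant set of lines, so their random product has a positive Lyapunov exponent, by Furstenberg's theorem. Oseledets' theorem then gives a measurable contracting direction $h$ with $G_x(h(x))=h(T_0x)$ (see \cite{V} for both theorems). The path whose value at $x$ is the Dirac mass at $h(x)$ is invariant and projects to the Lebesgue measure. Its distance from $m$ is $\frac14$, however small $\delta$ is.
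\end{remark}

\end{document}
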